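# Sharp exponents and a bosonic dichotomy in the stability of coloured matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reuvers, Solovej and Stuart proved that $N$ colour-charged fermions with $q$ internal states have energy at least $-Cq^{2/3}N$, uniformly in a classical non-abelian gauge field. We improve this to $-C\min(q,N)^{2/5}N$ and show that the exponent is optimal. For relativistic kinetic energy we raise the stability threshold from order $q^{-1/3}$ to the optimal order $q^{-1/4}$. For the Pauli operator we improve the exponents in both the threshold and the energy. We also determine exactly when the Pauli principle can be dropped: matter is stable if and only if no internal state of the charged bosons has zero mean colour charge. In particular, one species of bosonic $SU(2)$ doublets is stable for every coupling. This solves an open problem of those authors.

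## 1. Results

### 1.1 The model

We use the general setting of [RSS]. Let $G$ be a compact Lie group of dimension $d$. Its Lie algebra $\mathfrak g$ has an invariant inner product and an orthonormal basis $\xi_1,\dots,\xi_d$.

There are finitely many species. Species $k$ has a mass $m_k>0$, a charge $e_k\in\mathbb R$, and a finite-dimensional internal space $\mathfrak h_k$ with a unitary representation $R_k$ of $G$. Spin and flavour are tensor factors on which $G$ acts trivially. Put
$$
\mathfrak h=\bigoplus_k\mathfrak h_k,\qquad q=\dim\mathfrak h,\qquad Q(X)=\bigoplus_k ie_kR_k(X)\quad(X\in\mathfrak g),\qquad Q^a=Q(\xi_a),
$$
$$
M=\max_km_k,\qquad Z=\max_{|X|=1}\|Q(X)\|,\qquad \tau=\max_k\max_{|X|=1}\|R_k(X)\| .
$$
In the $SU(2)$ model of [RSS], the $Q^a$ are the Pauli matrices times the charge, and our $Z$ is their $Q$.

A smooth $\mathfrak g$-valued vector field $A$ on $\mathbb R^3$ defines $\nabla_A=\nabla+A$ and $p_A=-i\nabla_A$ in every representation. Let $B$ be its colour-magnetic field. Let $L=-\Delta_A$ in the adjoint representation, with Green function $K_A(x,y)=\int_0^\infty e^{-tL}(x,y)\,dt$. The Coulomb interaction and the Hamiltonians are
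$$
V_A=4\pi\sum_{i<j}\sum_{a,b}K_A^{ab}(x_i,x_j)Q_i^aQ_j^b,
$$
$$
H_S=\sum_i\frac{p_{A,i}^2}{2m_i}+\alpha V_A,\qquad H_R=\sum_i\sqrt{p_{A,i}^2+m_i^2}+\alpha V_A,
$$
$$
H_P=\sum_i\frac{(\sigma\cdot p_A)_i^2}{2m_i}+\alpha V_A+\frac1{8\pi\alpha}\int|B|^2 .
$$
We write $T_s=\sum_i|p_{A,i}|^s$ for $s=1,2$.

A *state* is a normalized, smooth, compactly supported $N$-particle wave function, antisymmetric within each fermionic species and symmetric within each bosonic species. Expectations are written $\langle\cdot\rangle$. Many-body inequalities are meant in expectation in states.

### 1.2 Previous results

To our knowledge, the best known results for this model are those of Reuvers, Solovej and Stuart [RSS]. The table compares them with ours, for a fixed group and fixed colour representations, masses and charges.

| | [RSS] | This paper |
|---|---|---|
| $H_S$, fermions | $H_S\ge-Cq^{2/3}\alpha^2N$ (Thms 1, 9) | $H_S\ge-Cq^{2/5}\alpha^2N$; optimal |
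| $H_R\ge0$, fermions | $\alpha\le cq^{-1/3}$ (Thms 5, 9) | $\alpha\le cq^{-1/4}$; optimal |
| $H_P$, fermions | $H_P\ge-Cq^{2/3}\alpha^2N$ if $\alpha^2\le cq^{-4/3}$ (Thms 2, 9) | $H_P\ge-Cq^{1/2}\alpha^2N$ if $\alpha^2\le cq^{-5/4}$ |
| Two bosonic $SU(2)$ doublets | energy $\le-c\alpha^2N^{7/5}$ (Thm 10) | matching lower bound for all $A$ |
| One bosonic $SU(2)$ doublet | open (§3.6, Problem 4) | stable for all $\alpha$ and $A$ |

The proofs in [RSS] bound $V_A$ below by a multiple of $-\sum_i1/d_i$, where $d_i$ is the distance from $x_i$ to its nearest neighbour. For $n$ particles of different flavours in one orbital, this sum is of order $n^{4/3}$. So that route cannot improve the exponents in the first two rows. Better Lieb–Thirring constants, such as those of [ReS], affect only prefactors.

For abelian charges, the $N^{7/5}$ law for bosons is due to Dyson [Dy] (upper bound) and Conlon, Lieb and Yau [CLY] (lower bound), with the sharp constant in [LS, So]. We recover the lower bound of [CLY] by a different argument. We do not know of an earlier proof of the fermionic exponents $2/5$ and $1/4$, even for $G=U(1)$.

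### 1.3 New results

**Theorem 1 (lower bounds).** There are constants $c,C>0$, depending only on $d$, with the following property. Let all species be fermionic and put $q_*=\min(q,N)$. Then for every smooth $A$ and every $N$:

(a) $\langle V_A\rangle\ge-CZ^2q_*^{1/5}\big(N\langle T_2\rangle\big)^{1/2}$. For every $\alpha>0$,
$$
H_S\ge-C\,M\alpha^2Z^4\,q_*^{2/5}\,N .
$$

(b) $V_A\ge-CZ^2q_*^{1/4}\,T_1$. Hence $H_R\ge0$ if $\alpha Z^2\le c\,q_*^{-1/4}$.

(c) If $q^{1/4}\le\lambda\le q^{2/5}$ and $\alpha^2Z^2\tau^2\le c/(q\lambda)$, then
$$
H_P\ge-C\,M\alpha^2Z^4\,(q/\lambda)^{2/3}\,N .
$$

Parts (a) and (b) hold with $q_*=N$ for wave functions of any symmetry.

The table uses $\lambda=q^{1/4}$ in (c). The choice $\lambda=q^{2/5}$ gives the energy exponent $2/5$.

**Theorem 2 (optimality).** Fix a colour space $\mathfrak c$ on which the $Q^a$ are traceless and not all zero. Consider one fermionic species of mass $m$ with internal space $\mathfrak c\otimes\mathbb C^{n_f}$, where $n_f\ge4$, and take $A=0$. There are $c,C>0$, depending only on the matrices $Q^a$ on $\mathfrak c$, such that:

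(a) $\inf\langle H_S\rangle\le-c\,m\alpha^2\min(n_f,N)^{2/5}N$ for all $N\ge4$.

(b) If $\alpha>Cn_f^{-1/4}$, then $H_R$ is unbounded below for $N=n_f$.

Now allow both bosons and fermions. Let $\mathfrak h_b\subset\mathfrak h$ be the direct sum of the bosonic internal spaces. Bosons in $\bigcap_a\ker Q^a$ do not enter $V_A$, so we assume that $\mathfrak h_b\cap\bigcap_a\ker Q^a=\{0\}$. The *mean colour charge* of $v\in\mathfrak h$ is
$$
\mu(v)=\sum_a\langle v,Q^av\rangle\,\xi_a\in\mathfrak g .
$$
Let $E_N$ be the infimum of $\langle H_S\rangle$ over all smooth $A$, all distributions of $N$ particles among the species, and all states.

**Theorem 3 (dichotomy).** The following hold with constants depending only on $G$ and the list of species.

(i) Suppose that $\mu(v)\ne0$ for every nonzero $v\in\mathfrak h_b$. Then $V_A\ge-CT_1$ for all $A$ and $N$. Hence $E_N\ge-C\alpha^2N$ for every $\alpha>0$, and $H_R\ge0$ for $\alpha\le c$.

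(ii) Otherwise, $-C\alpha^2N^{7/5}\le E_N\le-c\alpha^2N^{7/5}$ for all large $N$. Moreover, for every $\alpha>0$, $H_R$ is unbounded below for suitable particle numbers.

**Corollary 4.** Take $G=SU(n)$, $n\ge2$, with $n_f$ bosonic flavours of equal nonzero charge in the fundamental representation, and any fermionic species. Then $E_N\ge-C\alpha^2N$ holds if and only if $n_f<n$. In particular, one species of bosonic $SU(2)$ doublets is stable.

*Proof.* View $v\in\mathfrak h_b$ as an $n\times n_f$ matrix. Then $\mu(v)=0$ exactly when $vv^*$ is a multiple of the identity. Such a $v\ne0$ exists exactly when $n_f\ge n$. ∎

All trial states have $A=0$, so the two-sided bounds remain true if the field energy is added to $H_S$ or $H_R$.

We do not compute the constants, and we claim no improvement of the numerical values in [RSS] for the smallest $q$. We do not claim that the threshold in Theorem 1(c) is optimal.

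### 1.4 Method

We write $V_A$ as an integral, over balls, of terms of the form "square of a smeared charge minus its self-energy", in the spirit of Fefferman and de la Llave [FL]. Finite range comes from the wave equation, as in Bauerschmidt [Ba].

There are two new ingredients. Lemma 7 shows that pushing a smeared charge of covariant mean zero below its natural fluctuation costs kinetic energy. Lemma 10 shows that many slow bosons in one ball repel, provided that $\mu$ has no nonzero zero on $\mathfrak h_b$. Local repulsion was used as a substitute for the Pauli principle in [LPS], for interactions that are repulsive in every channel.

## 2. Quoted tools

Facts (F1)–(F4) are proved in [RSS], where the original sources are given. Section 9 of [RSS] records that they hold for every compact group.

**(F1) Diamagnetic inequalities** [RSS, Lemmas 16, 32, 40]. In every unitary representation,
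$$
|e^{t\Delta_A}\psi|\le e^{t\Delta}|\psi|,\qquad |\nabla|\psi||\le|\nabla_A\psi|,\qquad\langle|\psi|,|p|\,|\psi|\rangle\le\langle\psi,|p_A|\psi\rangle .
$$

**(F2) CLR and Lieb–Thirring bounds** [RSS, Lemmas 19, 36]. Let $U\ge0$. On $L^2(\mathbb R^3;\mathfrak h)$, the operator $p_A^2-U$ has at most $Cq\int U^{3/2}$ negative eigenvalues, and $\operatorname{Tr}(p_A^2-U)_-^{1/2}\le Cq\int U^2$.

**(F3) Fixed centres** [RSS, Lemma 37], based on [LY]. Let $y_j$ be finitely many distinct points. Let $\delta_j$ be the distance from $y_j$ to the nearest other one, with $\delta_j=\infty$ if there is none. For $0<\zeta\le1/\pi$ and every density matrix $0\le\gamma\le1$ on $L^2(\mathbb R^3;\mathfrak h)$,
$$
\operatorname{Tr}\gamma\Big(|p_A|-\frac{\zeta}{\min_j|x-y_j|}\Big)\ge-65\,q\zeta^4\sum_j\delta_j^{-1}.
$$

**(F4) Birman–Koplienko–Solomyak inequality** [RSS, Lemma 34 and the paragraph after it]. Let $S,T\ge0$, with $S$ form-bounded by $T$ with relative bound less than $1$. If $0\le\gamma\le1$ is trace class and $\operatorname{Tr}\gamma T^{1/2}<\infty$, then
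$$
\operatorname{Tr}\gamma(S^{1/2}-T^{1/2})\le\operatorname{Tr}(T-S)_-^{1/2}.
$$

**(F5) Quantum de Finetti theorem** [CKMR]; see also [LNR, Theorem 2.1]. Let $\gamma^{(2)}$ be the two-body marginal, of trace one, of a density matrix on $\operatorname{Sym}^j\mathbb C^D$, $j\ge2$. Then $\gamma^{(2)}$ is within $8D/j$, in trace norm, of a probability average of projections onto vectors $\psi\otimes\psi$ with $\|\psi\|=1$.

**(F6) Finite propagation speed** [Ch]. The support of $\cos(t\sqrt L)\varphi$ lies within distance $|t|$ of the support of $\varphi$.

We also use the product rule, which follows from $[R_k(X),R_k(Y)]=R_k([X,Y])$:
$$
\nabla_A\big(Q(\varphi)\psi\big)=Q(\nabla_A\varphi)\psi+Q(\varphi)\nabla_A\psi. \tag{1}
$$

Since $V_A$ is quadratic in the charges, **we normalize $Z=1$ in Sections 3–6**. In Sections 3–5, constants depend only on $d$. No constant ever depends on $A$ or $N$.

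## 3. Decomposition into balls

Let $\Omega=\Omega(z,\ell)$ be the open ball with centre $z$ and radius $\ell$. On the set of balls we use the measure
$$
d\Omega=\ell^{-5}\,dz\,d\ell .
$$
For bounded $\varphi:\mathbb R^3\to\mathfrak g$, put $\varphi_i=Q_i(\varphi(x_i))$. These are commuting self-adjoint operators. Define
$$
W[\varphi]=\sum_{i\ne j}\varphi_i\varphi_j=\Big(\sum_i\varphi_i\Big)^2-\sum_i\varphi_i^2,\qquad n_\Omega=\sum_i1_\Omega(x_i).
$$
If $|\varphi|\le1_\Omega$, then
$$
W[\varphi]\ge-n_\Omega,\qquad \pm W[\varphi]\le n_\Omega(n_\Omega-1). \tag{2}
$$

**Lemma 5.** For each ball $\Omega=\Omega(z,\ell)$ and $a=1,\dots,d$ there is $u_{\Omega,a}\in C_c^\infty(\Omega;\mathfrak g)$ with the following properties. With $f_{\Omega,a}=\ell^2Lu_{\Omega,a}$, we have $|u_{\Omega,a}|\le1$, $|f_{\Omega,a}|\le1$, and
$$
V_A=c_1\int\sum_aW[f_{\Omega,a}]\,d\Omega=c_2\int\sum_aW[u_{\Omega,a}]\,d\Omega, \tag{3}
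$$
where $c_1,c_2>0$ are universal.

*Proof.* Fix an even $\beta\in C_c^\infty(-\frac12,\frac12)$ with $\beta\ge0$ and $\int\beta=1$. For $s\ge0$ put
$$
g(s)=\int\beta(t)\cos(t\sqrt s)\,dt,\qquad h(s)=sg(s)=-\int\beta''(t)\cos(t\sqrt s)\,dt .
$$
Both functions decay rapidly, and
$$
|1-g(s)|\le\sqrt s. \tag{4}
$$

Let $F\in\{g,h\}$. All operators $L^jF(\ell^2L)L^k$ are bounded. By elliptic regularity, $F(\ell^2L)$ has a smooth kernel $F_\ell(x,y)$. It is real and satisfies $F_\ell(x,y)^{\mathsf T}=F_\ell(y,x)$. By (F6) it vanishes for $|x-y|>\ell/2$.

By (F1), $(1+\ell^2L)^{-1}$ has norm at most $C\ell^{-3/2}$ as a map $L^1\to L^2$ and as a map $L^2\to L^\infty$. Since $(1+s)^2F(s)$ is bounded, we get $\|F_\ell(x,y)\|\le C_0\ell^{-3}$, with one universal $C_0$ for both choices of $F$. Set
$$
u_{\Omega,a}(x)=C_0^{-1}\ell^3g_\ell(x,z)\xi_a,\qquad\text{so that}\qquad f_{\Omega,a}(x)=C_0^{-1}\ell^3h_\ell(x,z)\xi_a . \tag{5}
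$$

With $c_F^{-1}=\int_0^\infty F(s^2)^2s\,ds$, we claim that for almost all $x,y$,
$$
K_A(x,y)=c_F\int_0^\infty\ell\,d\ell\int F_\ell(x,z)F_\ell(z,y)\,dz. \tag{6}
$$
The integral converges absolutely and is bounded by $C\int_{|x-y|}^\infty\ell^{-2}d\ell=C/|x-y|$. Test both sides against $\varphi\in C_c^\infty$, and let $\pi_\varphi$ be its spectral measure for $L$. The left side gives $\int s^{-1}d\pi_\varphi(s)$. This is finite by (F1), so $\pi_\varphi(\{0\})=0$. The right side gives the same value, because $c_F\int_0^\infty F(\ell^2s)^2\ell\,d\ell=1/s$ for $s>0$. Polarization proves (6).

Inserting (6) in the definition of $V_A$ gives (3). ∎

### Local kinetic energy and local particle numbers

Let $L_\Omega$ be the operator on $L^2(\Omega;\mathfrak h)$ defined by the form $\ell^2\int_\Omega|\nabla_A\psi|^2$ on $H^1(\Omega;\mathfrak h)$. Put
$$
P_\Omega=1(L_\Omega\le1),\qquad t_\Omega=\min(L_\Omega,1),\qquad\mathcal T_\Omega=\sum_i(t_\Omega)_i .
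$$
Operators on $L^2(\Omega;\mathfrak h)$ are extended by zero outside $\Omega$. The operators $P_\Omega$ and $t_\Omega$ preserve the species. After rescaling to the unit ball, $t_\Omega$ depends norm-continuously on $\Omega$, so the integrals below are well defined.

For $\lambda\ge1$ and $\nu\ge0$ define
$$
n_i(r)=\#\{j\ne i:|x_j-x_i|<r\},\qquad S_\lambda=\sum_i\int_0^\infty\min(n_i(r),\lambda)\,\frac{dr}{r^2},
$$
$$
\mathcal N_{\Omega,\lambda}=n_\Omega\min(n_\Omega-1,\lambda),\qquad\mathcal K_\nu=\sum_i\min\big(p_{A,i}^2/\nu,\ |p_{A,i}|\big),\qquad\mathcal K_0=T_1 .
$$
For integer $\lambda$, the quantity $S_\lambda$ is the sum of the inverse distances from each particle to its $\lambda$ nearest neighbours. We always have $S_\lambda\le\sum_{i\ne j}|x_i-x_j|^{-1}$, so $\langle S_\lambda\rangle<\infty$.

**Lemma 6.** With $1/0=\infty$,
$$
\int_{\ell<1/\nu}\mathcal T_\Omega\,d\Omega\le C\,\mathcal K_\nu,\qquad\quad cS_\lambda\le\int\mathcal N_{\Omega,\lambda}\,d\Omega\le CS_\lambda .
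$$

*Proof.* Split a one-body function as $\psi=\psi_0+\psi_1$, where $\psi_1=1(\ell^2p_A^2\le1)\psi$. Then
$$
\langle\psi,t_\Omega\psi\rangle\le2\int_\Omega|\psi_0|^2+2\ell^2\int_\Omega|\nabla_A\psi_1|^2 .
$$
Integrating over the centre gives $\int t_\Omega\,dz\le\frac{8\pi}3\ell^3\min(\ell^2p_A^2,1)$. The first claim follows from
$$
\int_0^{1/\nu}\min(\ell^2p^2,1)\,\ell^{-2}d\ell\le\min(p^2/\nu,\,2p),\qquad p\ge0 .
$$

Next,
$$
\int\mathcal N_{\Omega,\lambda}\,dz=\sum_i\int_{|z-x_i|<\ell}\min(n_\Omega-1,\lambda)\,dz .
$$
In the $i$-th integral, $n_\Omega-1\le n_i(2\ell)$. On the part where $|z-x_i|<\ell/2$, also $n_\Omega-1\ge n_i(\ell/2)$. Integrating against $\ell^{-5}d\ell$ gives the second claim. ∎

By (2) and Lemma 6 with $\lambda=N$, the integrals in (3) converge absolutely in every state.

Given $\Omega$ and $I\subset\{1,\dots,N\}$, the *sector* $I$ consists of the wave functions supported where exactly the particles in $I$ lie in $\Omega$. The bounded operators $n_\Omega$, $\mathcal T_\Omega$ and $W[\varphi]$, for $|\varphi|\le1_\Omega$, preserve the sectors. So inequalities between them can be checked sector by sector. The component of a state in sector $I$ keeps its symmetry among the particles of $I$.

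## 4. An uncertainty principle for smeared charges

**Lemma 7.** Let $u\in C_c^\infty(\Omega;\mathfrak g)$ and $f=\ell^2Lu$ satisfy $|u|\le1$ and $|f|\le1$. For every $\lambda\ge1$, and with no symmetry assumption,
$$
W[f]\ge-7\lambda\,\mathcal T_\Omega-\lambda^{-1}\mathcal N_{\Omega,\lambda}.
$$

*Proof.* By scaling, take $\ell=1$. On $L^2(\Omega;\mathfrak h)$ write $P=P_\Omega$ and $P^\perp=1-P$.

*Step 1: a one-body factorization.* We construct operators $D,X:L^2(\Omega;\mathfrak h)\to L^2(\Omega;\mathfrak h)^4$ with
$$
Q(f)=D^*X+X^*D,\qquad D^*D=t_\Omega,\qquad\|X\|^2\le7. \tag{7}
$$
For $\psi,\chi\in H^1(\Omega;\mathfrak h)$, the product rule (1) and integration by parts give
$$
\langle\psi,Q(f)\chi\rangle=\langle\nabla_A\psi,Q(\nabla_Au)\chi\rangle+\langle Q(\nabla_Au)\psi,\nabla_A\chi\rangle. \tag{8}
$$
There is no boundary term, since $u$ has compact support.

We avoid pointwise bounds on $\nabla_Au$ by using Caccioppoli's argument. Let $\mathcal I=\int|\nabla_Au|^2|\psi|^2$. Integrating by parts,
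$$
\mathcal I=\int(u\cdot f)|\psi|^2-\int(u\cdot\nabla_Au)\cdot\nabla|\psi|^2\le\|\psi\|^2+2\,\mathcal I^{1/2}\|\nabla_A\psi\| .
$$
Hence $\mathcal I\le2\|\psi\|^2+4\|\nabla_A\psi\|^2$, and so $\|Q(\nabla_Au)P\|^2\le6$. Put
$$
D=\big(\nabla_AP,\ P^\perp\big),\qquad X=\big(Q(\nabla_Au)P,\ Q(f)(P+\tfrac12P^\perp)\big).
$$
By (8), the first components contribute $PQ(f)P$ to $D^*X+X^*D$. The second components contribute the other three blocks of $Q(f)$. Also $D^*D=L_\Omega P+P^\perp=t_\Omega$ and $\|X\|^2\le6+1$. This proves (7).

*Step 2: the many-body estimate.* Let $\Phi$ be a unit vector in a sector $I$, and let $n=|I|$. Take expectations in $\Phi$. We may assume that $\langle W[f]\rangle<0$, so that $n\ge2$.

Put $\rho=\sum_{i\in I}f_i$. The assumption says that $\langle\rho^2\rangle<\sum_i\langle f_i^2\rangle\le n$. Therefore
$$
\sum_{i\in I}\|(\rho-f_i)\Phi\|^2=(n-2)\langle\rho^2\rangle+\sum_{i\in I}\langle f_i^2\rangle\le n(n-1).
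$$
We have $W[f]=\sum_if_i(\rho-f_i)$, and $\rho-f_i$ does not act on particle $i$. By (7) and the Cauchy–Schwarz inequality,
$$
\begin{aligned}
-\langle W[f]\rangle&=-2\operatorname{Re}\sum_{i\in I}\langle D_i\Phi,\,X_i(\rho-f_i)\Phi\rangle\\
&\le2\sqrt{7\langle\mathcal T_\Omega\rangle\,n(n-1)}\ \le\ 7\lambda\langle\mathcal T_\Omega\rangle+\frac{n(n-1)}\lambda .
\end{aligned}
$$
This proves the claim if $n-1\le\lambda$. If $n-1>\lambda$, use $-\langle W[f]\rangle\le n$ from (2). ∎

**Proposition 8.** For all $\lambda\ge1$ and $\nu\ge0$, and with no symmetry assumption,
$$
V_A\ge-C\big(\nu N+\lambda\mathcal K_\nu+\lambda^{-1}S_\lambda\big).
$$

*Proof.* Use the first formula in (3). For $\ell<1/\nu$, apply Lemmas 7 and 6. For $\ell\ge1/\nu$, use (2) and $\int_{\ell\ge1/\nu}n_\Omega\,d\Omega=\frac{4\pi}3\nu N$. ∎

## 5. Proof of Theorem 1

The next lemma uses the splitting and absorption argument of [LT, LY, RSS], with a sparse set of centres.

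**Lemma 9.** For fermionic states and $1\le\lambda\le q$,
$$
\lambda^{-1}S_\lambda\le C(q/\lambda)^{1/3}\,T_1 .
$$
The same statement, with $N$ in place of $q$, holds for wave functions of any symmetry.

*Proof.* Let $\mathcal C\subset\{1,\dots,N\}$ contain each index independently with probability $\theta=1/(2\lambda)$. Put
$$
\delta_i=\min\{|x_i-x_j|:j\in\mathcal C,\ j\ne i\},
$$
with $\min\emptyset=\infty$. Then $\delta_i$ is independent of the event $i\in\mathcal C$. Moreover,
$$
\mathcal D:=\sum_i\mathbb E\,\delta_i^{-1}=\sum_i\int_0^\infty\big(1-(1-\theta)^{n_i(r)}\big)\frac{dr}{r^2}\ \ge\ (1-e^{-1/2})\,\lambda^{-1}S_\lambda .
$$

Fix $\mathcal C$, and fix the positions and internal indices of the particles in $\mathcal C$. The normalized wave function of the other particles is fermionic. So its one-body density matrix on $L^2(\mathbb R^3;\mathfrak h)$ lies between $0$ and $1$. Applying (F3) and integrating over the fixed variables gives
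$$
\sum_{i\notin\mathcal C}\big(|p_{A,i}|-\zeta\delta_i^{-1}\big)\ge-65\,q\zeta^4\sum_{j\in\mathcal C}\delta_j^{-1}.
$$
This also holds trivially if $\mathcal C$ is empty. Averaging over $\mathcal C$ gives
$$
(1-\theta)(T_1-\zeta\mathcal D)\ge-65\,q\zeta^4\theta\,\mathcal D .
$$
Since $\theta/(1-\theta)\le1/\lambda$, we obtain $T_1\ge\zeta(1-65\zeta^3q/\lambda)\mathcal D$. The choice $\zeta=\frac16(\lambda/q)^{1/3}$ gives $\mathcal D\le12(q/\lambda)^{1/3}T_1$. This proves the first claim.

For an arbitrary $\Psi$, regard the scalar function $|\Psi|$ as a wave function of $N$ species, each with one particle and one internal state. Apply the argument above with $A=0$, and then use (F1). ∎

Proposition 8 and Lemma 9 give
$$
V_A\ge-C\big(\nu N+\lambda\mathcal K_\nu+(\bar q/\lambda)^{1/3}T_1\big),\qquad1\le\lambda\le\bar q,\quad\nu\ge0. \tag{9}
$$
Here $\bar q=N$ is always allowed, and $\bar q=q$ is allowed for fermions.

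**Part (a).** Take $\bar q=q_*$ and $\lambda=q_*^{2/5}$, so that $(q_*/\lambda)^{1/3}=\lambda^{1/2}=q_*^{1/5}$. Use $\mathcal K_\nu\le T_2/\nu$ and $\langle T_1\rangle\le(N\langle T_2\rangle)^{1/2}$, and choose $\nu=(\lambda\langle T_2\rangle/N)^{1/2}$. This gives the bound on $\langle V_A\rangle$. Then
$$
\langle H_S\rangle\ge\frac{\langle T_2\rangle}{2M}-C\alpha q_*^{1/5}(N\langle T_2\rangle)^{1/2}\ge-\tfrac12C^2M\alpha^2q_*^{2/5}N .
$$

**Part (b).** Take $\bar q=q_*$, $\nu=0$ and $\lambda=q_*^{1/4}$ in (9).

**Part (c).** We use (F4) as in [LSS] and [RSS]. We may assume $\int|B|^2<\infty$. The Zeeman term $(\sigma\cdot p_A)^2-p_A^2$ has pointwise norm at most $\sqrt3\,\tau|B|$. By (F1) and Sobolev's inequality, it is infinitesimally form-bounded with respect to $p_A^2$.

So for $\nu>0$, (F4) applies to $T=(\sigma\cdot p_A)^2+\nu^2$ and $S=\frac12p_A^2+\nu^2$. By (F2), $\operatorname{Tr}(T-S)_-^{1/2}\le Cq\tau^2\int|B|^2$. Also,
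$$
T^{1/2}-\nu\le\frac{(\sigma\cdot p_A)^2}{2\nu},\qquad S^{1/2}-\nu\ge c\min(p_A^2/\nu,|p_A|).
$$
With $\Pi=\sum_i(\sigma\cdot p_A)_i^2$, fermionic states therefore satisfy
$$
\mathcal K_\nu\le C\Big(\nu^{-1}\Pi+q\tau^2\int|B|^2\Big). \tag{10}
$$

Put $\kappa=M\alpha$ and $b=(q/\lambda)^{1/3}$. The range of $\lambda$ gives $b\le\lambda\le b^2$. In (9) take $\bar q=q$ and $\nu=\Lambda\kappa\lambda$, where $\Lambda$ is a large constant. Use $T_1\le\nu'N+\mathcal K_{\nu'}$ with $\nu'=\Lambda\kappa b$. By (10),
$$
\kappa V_A\ge-C\Big(\Lambda\kappa^2b^2N+\Lambda^{-1}\Pi+\kappa\lambda q\tau^2\int|B|^2\Big),
$$
with $C$ independent of $\Lambda$. On the other hand,
$$
MH_P\ge\tfrac12\Pi+\kappa V_A+\frac M{8\pi\alpha}\int|B|^2 .
$$
Choose $\Lambda=2C$. If $8\pi C\alpha^2\tau^2q\lambda\le1$, we obtain $H_P\ge-2C^2M\alpha^2b^2N$. For general $Z$, take $\kappa=M\alpha Z^2$ and apply the estimate to $V_A/Z^2$. ∎

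## 6. Stability with bosons: proof of Theorem 3(i)

Constants may now depend on the list of species. By hypothesis and compactness, there is $\mu_0>0$ with
$$
\mu_0|v|^2\le|\mu(v)|\le|v|^2\qquad(v\in\mathfrak h_b).
$$
For $0<\varepsilon<1$ and $\Omega=\Omega(y,\ell)$, define
$$
Y_\Omega=\ell^{-3}\int_{|z-y|<(1-\varepsilon)\ell}\ \sum_aW\big[u_{\Omega(z,\varepsilon\ell),a}\big]\,dz,
$$
with $u$ as in (5). All these functions $u$ are supported in $\Omega$. The second formula in (3) and Fubini's theorem give
$$
V_A=c_\varepsilon\int Y_\Omega\,d\Omega,\qquad c_\varepsilon>0. \tag{11}
$$

**Lemma 10 (local repulsion).** There are $\varepsilon\in(0,1)$ and $c,C>0$ such that, for every ball $\Omega$ and every $\lambda\ge1$,
$$
Y_\Omega\ge c\,\mathcal N_{\Omega,\lambda}-C\,\mathcal N_{\Omega,1}-C\lambda\,\mathcal T_\Omega .
$$

*Proof.* By scaling, let $\Omega$ be the unit ball. Write $P=P_\Omega$. Let $P_b$ be the projection onto the $\mathfrak h_b$-valued functions in $\operatorname{Ran}P$. Put $U_{z,a}=Q(u_{\Omega(z,\varepsilon),a})$, so that $\|U_{z,a}\|\le1$. We abbreviate $\sum_a\int_{|z|<1-\varepsilon}dz$ by $\int d\omega$. This measure has total mass at most $4\pi d/3$.

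*Step 1: the rank of $P$ is bounded.* Let $\psi\in\operatorname{Ran}P$ be normalized. Then $\|\nabla_A\psi\|\le1$. By (F1) and Sobolev's inequality on $\Omega$, $\|\psi\|_6\le C_S$ with a universal $C_S$.

Fix $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\|1-\eta^2\|_{L^{3/2}(\Omega)}\le1/(2C_S^2)$. Then
$$
\|\eta\psi\|^2\ge\tfrac12,\qquad\|\nabla_A(\eta\psi)\|\le C_\eta:=1+\|\nabla\eta\|_\infty. \tag{12}
$$
So multiplication by $\eta$ is injective on $\operatorname{Ran}P$, and $p_A^2-3C_\eta^21_\Omega$ is negative definite on its image. By (F2),
$$
\operatorname{rank}P\le C. \tag{13}
$$

*Step 2: every slow bosonic orbital carries charge.* We show that, for a suitable $\varepsilon$, there is $c_*>0$ with
$$
\int\langle\psi,U_\omega\psi\rangle^2\,d\omega\ge c_*\qquad\text{for all normalized }\psi\in\operatorname{Ran}P_b. \tag{14}
$$
Let $\varrho(x)=\mu(\psi(x))$ and $\varphi=\eta\varrho/|\psi|$. Both are set to zero outside $\Omega$ and where $\psi=0$.

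By (1), $|\nabla_A\varrho|\le2|\psi||\nabla_A\psi|$ in $\Omega$. The map $v\mapsto\mu(v)/|v|$ is Lipschitz, so $\varphi\in H^1(\mathbb R^3;\mathfrak g)$. Moreover,
$$
\|\varphi\|\le1,\qquad\|\nabla_A\varphi\|\le3+\|\nabla\eta\|_\infty,\qquad\|\varrho\|\le\|\psi\|_4^2\le C .
$$
By Hölder's inequality and (12),
$$
\langle\varphi,\varrho\rangle\ge\mu_0^2\int(\eta|\psi|)^3\ge\mu_0^2\,|\Omega|^{-1/2}\,2^{-3/2}=:2c_0 .
$$
By (4), $\|(1-g(\varepsilon^2L))\varphi\|\le\varepsilon\|\nabla_A\varphi\|$.

Now fix $\varepsilon$ so small that $\operatorname{supp}\eta\subset\{|z|<1-\varepsilon\}$ and $\varepsilon\|\nabla_A\varphi\|\|\varrho\|\le c_0$. By the bounds above, this choice is independent of $A$ and $\psi$. Then $\langle\varphi,g(\varepsilon^2L)\varrho\rangle\ge c_0$, and hence
$$
\int_{|z|<1-\varepsilon}\big|(g(\varepsilon^2L)\varrho)(z)\big|^2dz\ge c_0^2 .
$$
By (5), $\langle\psi,U_{z,a}\psi\rangle=C_0^{-1}\varepsilon^3\,\xi_a\cdot(g(\varepsilon^2L)\varrho)(z)$. This proves (14).

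*Step 3: removing the other orbitals.* Let $\Phi$ be the normalized component of a state in a sector $I$, with $n=|I|$. Take expectations in $\Phi$, and sums over $i\in I$. Put $P'=1_\Omega-P_b$ and $n'=\sum_iP_i'$.

The operator $n'$ counts the particles in $\operatorname{Ran}(1_\Omega-P)$ and the fermions in $\operatorname{Ran}P$. We have $1_\Omega-P\le t_\Omega$. By the Pauli principle and (13),
$$
\langle n'\rangle\le\langle\mathcal T_\Omega\rangle+C. \tag{15}
$$

Fix $U=U_\omega$. Write $\rho=\sum_iU_i=\rho_0+\mathsf a^*+\mathsf b$, where
$$
\rho_0=\sum_i(P_bUP_b)_i,\qquad \mathsf a=\sum_i(P_bUP')_i,\qquad\mathsf b=\sum_i(UP')_i .
$$
Both $\|\mathsf a\Phi\|$ and $\|\mathsf b\Phi\|$ are at most $\sum_i\|P_i'\Phi\|\le(n\langle n'\rangle)^{1/2}$. Operators on different particles commute, so
$$
\mathsf a\mathsf a^*-\mathsf a^*\mathsf a=\sum_i[P_bUP',\,P'UP_b]_i\le n .
$$
Thus $\|(\rho-\rho_0)\Phi\|^2\le4n(\langle n'\rangle+1)$, and
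$$
\langle\rho^2\rangle\ge\tfrac12\langle\rho_0^2\rangle-4n(\langle n'\rangle+1). \tag{16}
$$

*Step 4: Bose symmetry.* Decompose $\Phi$ orthogonally according to the set $J\subset I$ of particles in $\operatorname{Ran}P_b$. The operators $\rho_0$ and $n'$ preserve this decomposition.

Consider a normalized component, with $j=|J|$. It is symmetric in the particles of $J$ within each species. Write $\operatorname{Ran}P_b=\bigoplus_k\mathcal E_k$ according to species, and use the canonical identification
$$
\operatorname{Sym}^j\Big(\bigoplus_k\mathcal E_k\Big)=\bigoplus_{\sum_kj_k=j}\ \bigotimes_k\operatorname{Sym}^{j_k}\mathcal E_k .
$$
After tracing out the other particles, the component defines a density matrix on $\operatorname{Sym}^j(\operatorname{Ran}P_b)$. Since $U$ preserves the species, $\rho_0$ acts there as $\sum_{i=1}^j(P_bUP_b)_i$.

For $j\ge2$, drop the nonnegative diagonal terms in $\rho_0^2$. Then (F5), (13) and (14) show that, in this component,
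$$
\int\langle\rho_0^2\rangle\,d\omega\ge j(j-1)\int\operatorname{Tr}\big(\gamma^{(2)}\,U_\omega\otimes U_\omega\big)\,d\omega\ge j(j-1)\Big(c_*-\frac Cj\Big)\ge c_*j^2-C'j .
$$
The final bound also holds for $j\le1$ if $C'\ge c_*$. Sum over the components, using $j=n-n'$ and $j^2\ge n^2-2nn'$. In the vector $\Phi$ this gives
$$
\int\langle\rho_0^2\rangle\,d\omega\ge c_*n^2-Cn(\langle n'\rangle+1). \tag{17}
$$

*Step 5: conclusion.* We have $Y_\Omega\ge\int(\rho^2-n)\,d\omega$. With (15)–(17) and $\rho^2\ge0$, this yields
$$
\langle Y_\Omega\rangle+Cn\ge\max\big(0,\ cn^2-Cn\langle\mathcal T_\Omega\rangle\big).
$$
For $n\ge2$, use $\max(0,x)\ge\theta x$ with $\theta=\min(n-1,\lambda)/n\in[0,1]$. We get
$$
\langle Y_\Omega\rangle\ge c\,n\min(n-1,\lambda)-Cn-C\lambda\langle\mathcal T_\Omega\rangle .
$$
This is the claim in the sector $I$. For $n\le1$ the claim holds because $Y_\Omega$, $\mathcal N_{\Omega,\lambda}$ and $\mathcal N_{\Omega,1}$ vanish. ∎

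It remains to absorb the negative term $\mathcal N_{\Omega,1}$.

**Lemma 11.** For every $\lambda\ge1$, and with no symmetry assumption,
$$
S_1\le8\lambda^{1/3}\,T_1+4\lambda^{-2/3}S_\lambda .
$$

*Proof.* Fix $i$ and the positions of the other particles. Let $F(x)=|\Psi|$ as a function of $x=x_i$. Write $n(x,r)=n_i(r)$ and $O_r=\{x:n(x,r)\ge1\}$.

Put $\Lambda=\lambda^{1/3}$, and let $\chi$ be the uniform probability density on the ball of radius $\Lambda r$ about $0$. The set $O_r$ is the union of the balls of radius $r$ about the other particles. Comparing volumes,
$$
(\chi*1_{O_r})(x)\le\min\big(1,\ n(x,2\Lambda r)/\lambda\big).
$$
Since $(\chi*F)^2\le\chi*F^2$, it follows that
$$
\int_{O_r}F^2\le2\|F-\chi*F\|^2+\frac2\lambda\int F(x)^2\min\big(n(x,2\Lambda r),\lambda\big)\,dx .
$$
The Fourier multiplier of $F\mapsto F-\chi*F$ is bounded in modulus by $\min(2,\Lambda r|p|)$. Also
$$
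\int_0^\infty\min(4,\Lambda^2r^2p^2)\,r^{-2}dr=4\Lambda|p| .
$$
Integrate against $dr/r^2$ and over the other positions. Then use (F1) and sum over $i$. ∎

**Proof of Theorem 3(i).** By (11) and Lemmas 10 and 6,
$$
V_A\ge cS_\lambda-CS_1-C\lambda T_1,
$$
where $c$ and $C$ do not depend on $\lambda$. By Lemma 11,
$$
V_A\ge(c-4C\lambda^{-2/3})S_\lambda-C(\lambda+8\lambda^{1/3})T_1 .
$$
Fix $\lambda$ so large that the first coefficient is nonnegative. Then $V_A\ge-C'T_1$. This gives $H_R\ge0$ for $\alpha\le1/C'$. The bound on $H_S$ follows from $p^2/(2M)-C'\alpha|p|\ge-\frac12C'^2M\alpha^2$. ∎

## 7. Trial states: proofs of Theorems 2 and 3(ii)

In this section $A=0$, so
$$
V_0=\sum_{i<j}\frac{\sum_aQ_i^aQ_j^a}{|x_i-x_j|}.
$$
We use a simple version of the paired states of Bogoliubov and Dyson [Dy].

**Lemma 12.** Let $Q^a$ be Hermitian operators on a finite-dimensional space $\mathfrak k$. Suppose that unit vectors $v,w\in\mathfrak k$ satisfy
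$$
\mu(v)=0,\qquad a_0:=\sum_a\langle w,Q^av\rangle^2\ne0 .
$$
Then for all integers $J\ge1$ and $n\ge4J^3$ there is a smooth, compactly supported unit vector in $\operatorname{Sym}^nL^2(\mathbb R^3;\mathfrak k)$ with
$$
\langle T_s\rangle\le C(n+J^{3+s})\quad(s=1,2),\qquad\langle V_0\rangle\le-c\,nJ+C|\mu(w)|^2J^6 .
$$
The constants $c,C>0$ do not depend on $n$ or $J$.

*Proof.* Multiply $w$ by a phase so that $a_0>0$. Put
$$
a_1=\sum_a|\langle w,Q^av\rangle|^2\ge a_0,\qquad\theta=\frac{a_0}{8a_1}\le\frac18 .
$$

Choose real, normalized $\phi,\chi\in C_c^\infty(\mathbb R^3)$ as follows. The function $\phi$ equals a constant $\phi_0>0$ on $[0,1]^3$. The function $\chi$ is supported in $(0,1)^3$ and has $\int\chi=0$. For $j\in\mathcal J=\{0,\dots,J-1\}^3$, put $\chi_j(x)=J^{3/2}\chi(Jx-j)$.

The orbitals $\psi_\circ=\phi v$ and $\psi_j=\chi_jw$ are orthonormal. Let $b_\circ,b_j$ be their annihilation operators and $n_\circ,n_j$ their occupation numbers. For $S\subset\mathcal J$, let $|S\rangle$ be the normalized occupation vector with two particles in $\psi_j$ for each $j\in S$, and the other $n-2|S|\ge n/2$ particles in $\psi_\circ$. Set
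$$
\Psi=\sum_{S\subset\mathcal J}(-\theta)^{|S|}(1-\theta^2)^{(J^3-|S|)/2}\,|S\rangle .
$$
This is a unit vector. Every operator that changes the parity of some $n_j$ has expectation zero. So the one-body density matrix is diagonal in these orbitals. Since $n_j\le2$, the bounds on $\langle T_s\rangle$ follow.

With $\varrho^a_{pr}(x)=\langle\psi_p(x),Q^a\psi_r(x)\rangle$,
$$
\langle V_0\rangle=\frac12\sum_{p,r,p',r'}\langle b_p^*b_{p'}^*b_{r'}b_r\rangle\sum_a\iint\frac{\varrho^a_{pr}(x)\varrho^a_{p'r'}(y)}{|x-y|}\,dx\,dy .
$$
Here $\varrho_{\circ\circ}=0$ because $\mu(v)=0$. For distinct $j,k\in\mathcal J$, $\varrho_{jk}=0$ because the supports are disjoint. Finally, $\varrho^a_{j\circ}=\phi_0\chi_j\langle w,Q^av\rangle$.

Let $D_0=\phi_0^2\iint\chi(x)\chi(y)|x-y|^{-1}dx\,dy>0$. Using parity again,
$$
\begin{aligned}
\langle V_0\rangle={}&\frac{D_0}{J^2}\sum_j\Big(a_0\operatorname{Re}\langle b_j^{*2}b_\circ^2\rangle+a_1\langle n_jn_\circ\rangle\Big)\\
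&+\frac{|\mu(w)|^2}2\sum_{j,k}\langle n_j(n_k-\delta_{jk})\rangle\iint\frac{\chi_j(x)^2\chi_k(y)^2}{|x-y|}\,dx\,dy .
\end{aligned}
$$
The second line is at most $C|\mu(w)|^2J^6$, since $n_j\le2$ and $\sum_j\chi_j^2\le CJ^31_{[0,1]^3}$.

For $j\notin S$, the operator $b_j^{*2}b_\circ^2$ maps $|S\rangle$ to $|S\cup\{j\}\rangle$ times a factor of at least $\sqrt2\,n/2$. For $j\in S$, the image is orthogonal to $\Psi$. Hence
$$
\langle b_j^{*2}b_\circ^2\rangle\le-\theta\sqrt{1-\theta^2}\,\frac n{\sqrt2}\le-\frac{\theta n}2,\qquad\langle n_jn_\circ\rangle\le2\theta^2n .
$$
By the choice of $\theta$, the first line is at most $-\frac14D_0a_0\theta\,nJ$. ∎

Contracting lengths by a factor $t$ multiplies $\langle T_s\rangle$ by $t^s$ and $\langle V_0\rangle$ by $t$. We use two consequences.

**(D1)** If $\langle T_2\rangle\le Cn$ and $\langle V_0\rangle\le-cn^{6/5}$, then a dilation achieves $\langle T_2/(2m)+\alpha V_0\rangle\le-c'm\alpha^2n^{7/5}$.

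**(D2)** If $\langle T_1+\alpha V_0\rangle<0$ in some state, then $H_R$ is unbounded below. This uses $\sqrt{p^2+m^2}\le|p|+m$.

### Proof of Theorem 2

Let $\mathfrak k=\mathfrak c\otimes\mathfrak c$, with the $Q^a$ acting on the first factor. Let $v$ be a maximally entangled unit vector, so that $\langle v,(X\otimes1)v\rangle=\operatorname{tr}X/\dim\mathfrak c$.

Say $Q^1\ne0$, and put $w=(e^{i\epsilon Q^1}\otimes1)v$. The $Q^a$ are traceless, so $\mu(v)=\mu(w)=0$. Moreover,
$$
a_0=-\frac{\epsilon^2}{(\dim\mathfrak c)^2}\sum_a\big(\operatorname{tr}Q^1Q^a\big)^2+O(\epsilon^3),
$$
which is nonzero for small $\epsilon>0$. So Lemma 12 applies.

For $4\le n\le n_f$, its trial function can be turned into a fermionic state without raising the energy. Indeed, the Hamiltonians do not act on the second factors $\mathfrak c$. Expand in a product basis of these factors, and select a component whose Rayleigh quotient is no larger than that of the whole function. Give particle $i$ the flavour $i$, and antisymmetrize. The different permutations have orthogonal flavour vectors, so the Rayleigh quotient is unchanged.

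(a) Take $n=\min(n_f,N)$ and $J=\lfloor(n/4)^{1/5}\rfloor$. By Lemma 12 and (D1), there is a fermionic $n$-particle state of energy at most $-cm\alpha^2n^{7/5}$.

Take $\lfloor N/n\rfloor\ge N/(2n)$ translates of it. Put the remaining particles in widely spread orbitals, make all supports disjoint, and antisymmetrize. The kinetic energy of the extra particles can be made arbitrarily small. The interaction between the pieces tends to zero as they are moved apart. This proves (a).

(b) Take $n=n_f$ and $J=\lfloor(n/4)^{1/4}\rfloor$. Lemma 12 gives $\langle T_1+\alpha V_0\rangle\le Cn-c\alpha n^{5/4}$. This is negative for $\alpha>(C/c)\,n^{-1/4}$. Pass to a fermionic state and apply (D2). ∎

### Proof of Theorem 3(ii)

The lower bound is Theorem 1(a) with $q_*=N$.

For the upper bound, let $v=\bigoplus_kv_k\in\mathfrak h_b$ be a unit vector with $\mu(v)=0$. We claim that the symmetric tensor $\Theta=\sum_aQ^av\otimes Q^av$ is nonzero.

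By the standing assumption on $\mathfrak h_b$, there is a species $k$ with $Q^av_k\ne0$ for some $a$. The component of $\Theta$ in $\mathfrak h_k\otimes\mathfrak h_k$ is $\Theta_k=\sum_aQ^av_k\otimes Q^av_k$. There are two cases.

- If $\mu(v_k)\ne0$, then $\langle v_k\otimes v_k,\Theta_k\rangle=|\mu(v_k)|^2>0$.
- If $\mu(v_k)=0$, then the nonzero matrix $\Gamma_{ab}=\langle Q^av_k,Q^bv_k\rangle$ is real, because $[Q^a,Q^b]=ie_kQ([\xi_a,\xi_b])$ on $\mathfrak h_k$. Hence $\|\Theta_k\|^2=\sum_{a,b}\Gamma_{ab}^2>0$.

This proves the claim. The vectors $w\otimes w$ span the symmetric tensors. So some unit vector $w\in\mathfrak h_b$ has $a_0=\langle w\otimes w,\Theta\rangle\ne0$.

Apply Lemma 12 with $\mathfrak k=\mathfrak h_b$, $n=N$ and $J=\lfloor\delta N^{1/5}\rfloor$. If $\delta>0$ is a small fixed number and $N$ is large, then
$$
\langle T_1\rangle\le CN,\qquad\langle T_2\rangle\le CN,\qquad\langle V_0\rangle\le-cN^{6/5}.
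$$

The space $\operatorname{Sym}^NL^2(\mathbb R^3;\mathfrak h_b)$ is the direct sum of the bosonic spaces with fixed numbers of particles in each species. The operators $T_s$ and $V_0$ preserve these summands. So (D1), with $m$ the smallest mass, gives a state of energy at most $-c\alpha^2N^{7/5}$ in one of them.

Similarly, for any $\alpha>0$ and all large $N$, some summand contains a state with $\langle T_1+\alpha V_0\rangle<0$. Then (D2) applies. ∎
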